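\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Toda}{\mathrm{Toda}}
\newcommand{\GR}{\Gamma_N^{\mathrm{real}}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}_N}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Toda flow with unbounded initial data\\ by orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kotani, Xu and Zhang on the Toda flow
with unbounded initial data. The flow is obtained by orthogonalizing the vectors
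$w(H)\delta_n$. This amounts to inverting $I-A$ for a skew-adjoint
Hilbert-Schmidt operator $A$, so no singularity can occur. The result is shown
to coincide with the flow defined by tau-functions.
\end{abstract}

\section{Introduction}

In Flaschka's variables $a_n>0$, $b_n\in\mathbb{R}$, the lattice of M. Toda reads
\begin{equation}
\dot a_n=a_n(b_n-b_{n-1}),\qquad \dot b_n=2(a_{n+1}^2-a_n^2),\qquad n\in\mathbb{Z}.
\label{toda}
\end{equation}
Its global solvability for bounded data is classical \cite{t}. Unbounded data
were treated by E. K. Ifantis-K. N. Vlachou on a half axis, and by A. Aggarwal on
$\mathbb{Z}$ for growth $O(|n|^\alpha)$, $\alpha<1$ (see \cite{kxz} for an account).

S. Kotani-J. Xu-S. Zhang \cite{kxz}, extending \cite{z}, constructed the Toda
hierarchy on a large space $Q_N$ of unbounded data as an action of a group of
analytic functions. They prove the positivity of a tau-function by rational
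approximation, show that the flow stays in $Q_N$ through Weyl disks and
asymptotic series, and deduce the Lax equation from the bounded case by a second
approximation. Later S. Zhang \cite{zh} solved (\ref{toda}) on $Q_1$ by using
finite lattices, compound matrices and approximation. He also proved uniqueness
and the necessity of the condition defining $Q_1$, which we do not discuss. His
theorem does not cover the higher flows or the group action. The purpose of this
article is to prove the whole of Theorem 1 of \cite{kxz} directly.

We begin by recalling the objects in that theorem. Fix an integer $N\geq1$. For
$q=\{a_n,b_n\}_{n\in\mathbb{Z}}$ let
\[
(H_qu)_n=a_{n+1}u_{n+1}+a_nu_{n-1}+b_nu_n .
\]
Let $H_\pm$ be the restrictions of $H_q$ to $\{\pm n\geq1\}$, $\sigma_\pm$ their
spectral measures at $\delta_{\pm1}$, and
$m_\pm(\lambda)=\int(x-\lambda)^{-1}\sigma_\pm(dx)$. Set
\[
Q_N=\Big\{q;\ \int e^{c|x|^N}\sigma_\pm(dx)<\infty\text{ for any }c>0\Big\}.
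\]
Convergence $q_j\to q$ in the metric of \cite{kxz} means the convergence of
$a_k$, $b_k$ and $(\cosh(kH_q^N)\delta_0,\delta_0)$ for every $k\in\mathbb{Z}$.

Let $\phi(z)=z+z^{-1}$ and $0<\vartheta<(\pi/2)^{1/N}\sin(\pi/2N)$, and set
\[
D_+=\{|\im\phi|<\vartheta\},\quad D_-=\{|\im\phi|>\vartheta\},\quad
\rho_c=(\cosh\phi^N)^c .
\]
The positively oriented boundary $C$ of $D_+$ has a part $C_1$ in $|z|>1$ and a
part $C_2$ in $|z|<1$. The group $\Gamma_N(D_+)$ consists of the functions $g$
which, on such a domain $D_+'$ with a larger $\vartheta$, are analytic, zero-free
and of finite scale
\[
\delta_{D_+'}(g)=\sup_{z\in D_+'}\frac{|g'(z)/g(z)|}{N(|z|^{N-1}+|z|^{-N-1})}.
\]
$\GR$ is the group of all $g$ which lie in some $\Gamma_N(D_+)$ and satisfy
$g(\overline z)=\overline{g(z)}$. We write $g_j\to g$ if, for one $D_+$ and one
$c$, these functions lie in $\Gamma_N(D_+)$, have scales $\delta_{D_+}$ less than
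$c$, and
\begin{equation}
\int_{C^2}\left|\frac{g_j(\eta)/g_j(z)-g(\eta)/g(z)}
{(\eta-z)\rho_c(\eta)\rho_c(z)}\right|^2|d\eta||dz|\to0 . \label{dc}
\end{equation}

One has $L^2(C)=H(D_+)\oplus H(D_-)$, where $H(D_\pm)$ are the Hardy spaces of
$D_\pm$, with the bounded projections
$\mathfrak{p}_\pm u(z)=\pm\frac1{2\pi i}\int_C\frac{u(\eta)}{\eta-z}d\eta$,
$z\in D_\pm$. Put $H_{N,c}=\rho_cH(D_+)$, normed by $\|u/\rho_c\|_{L^2(C)}$. Write
$\widetilde u(z)=u(z^{-1})$ and $Ru=z^{-1}\widetilde u$. A pair $\ff=(f_1,f_2)$
acts on functions by $\ff u=f_1u+f_2Ru$. The symbol of $q\in Q_N$ is
\[
\mm=(m_1,m_2)=\Big(\frac{zm-1}{z^2-1},\,z^2\frac{z-m}{z^2-1}\Big),\qquad
m=\begin{cases}\phi+a_1^2m_+(\phi)&(|z|>1)\\ b_0-a_0^2m_-(\phi)&(|z|<1).\end{cases}
\]
For $g\in\Gamma_N(D_+)$ and $u\in H_{N,c}$ define
\begin{equation}
T(g\mm)u=g\ff u+\mathfrak{p}_+(g(\mm-\ff)u),\qquad T_g=g^{-1}T(g\mm). \label{T}
\end{equation}
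Here $\ff$ is a compensator, that is, a pair of bounded analytic functions on
$D_+$ with $\rho_{c'}(\mm-\ff)$ bounded on $C$ for a sufficiently large $c'$. The
number $c$ is always taken larger than the scales of the functions involved. The
tau-function is $\tau_{g\mm}(g_1)=\det(T_{g_1g}T_g^{-1})$, and $\Toda(g)q$ is the
sequence
\begin{equation}
a_n(g\mm)=\sqrt{\frac{\tau_{g\mm}(z^n)\tau_{g\mm}(z^{n-2})}{\tau_{g\mm}(z^{n-1})^2}},
\quad
b_n(g\mm)=\partial_\varepsilon\log
\frac{\tau_{g\mm}(z^nq_{1/\varepsilon})}{\tau_{g\mm}(z^{n-1}q_{1/\varepsilon})}
\bigg|_{\varepsilon=0}, \label{ab}
\end{equation}
where $q_\zeta(z)=(1-z/\zeta)^{-1}$ and $1/\varepsilon$ tends to $\infty$ in $D_-$.

\begin{theorem}[Kotani-Xu-Zhang]\label{t1}
For $g\in\GR$ and $q\in Q_N$, $\Toda(g)q$ is well-defined and lies in $Q_N$. This
is an action of $\GR$ on $Q_N$, and $g_j\to g$, $q_j\to q$ imply
$\Toda(g_j)q_j\to\Toda(g)q$. If $p$ is a real polynomial with $\deg p\leq N$ and
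$\widehat p$ is the polynomial part of $p(z+z^{-1})$, then
$q_t=\Toda(e^{-2t\widehat p})q$ satisfies
\begin{equation}
\partial_tH_{q_t}=[H_{q_t},p(H_{q_t})_a],\qquad q_0=q . \label{lax}
\end{equation}
\end{theorem}

The equation holds entry by entry, and $X_a$ is the strictly upper triangular
part of $X$ minus the strictly lower one, as in \cite{or}, \cite{z}. For
$p(z)=z$, (\ref{lax}) is the Toda lattice with $t$ replaced by $-t$. The system
(\ref{toda}) as written is thus solved by $\Toda(e^{2tz})q$.

We derive Theorem \ref{t1} from a statement involving no complex analysis. Call a
continuous function on $\mathbb{R}$ or $\mathbb{R}^2$ \emph{admissible} if it is
bounded by $c_1e^{c|x|^N}$ for some $c_1$, $c$. Convergence of admissible
functions will mean locally uniform convergence with common $c_1$, $c$. Let $\cW$
be the multiplicative group of positive $w\in C^1(\mathbb{R})$ such that $w$,
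$1/w$, $w'$ are admissible, and let $w_j\to w$ mean the convergence of these three.

\begin{theorem}\label{t2}
Let $q\in Q_N$ and $w\in\cW$. Let $V_n$ be the closed span of
$\{w(H_q)\delta_k\}_{k<n}$, and $\xi_n$ the component of $w(H_q)\delta_n$
orthogonal to $V_n$.

(i) The vectors $e_n=\xi_n/\|\xi_n\|$ form an orthonormal basis, in which $H_q$ is
a Jacobi operator with coefficients $w\cdot q\in Q_N$.

(ii) $(w,q)\mapsto w\cdot q$ is a jointly continuous action of $\cW$ on $Q_N$.

(iii) $q_t=e^{-tp}\cdot q$ solves (\ref{lax}) for any real polynomial $p$ with
$\deg p\leq N$.
\end{theorem}

For finite matrices this is the QR method of W. W. Symes \cite{sy}, and Toda flows
of operators in Hilbert space were studied by P. Deift-L. C. Li-C. Tomei
\cite{dlt}. Flows of bounded Jacobi operators generated by non-analytic functions
appear in D. C. Ong-C. Remling \cite{or}. In our case $w(H_q)$ and its inverse may
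both be unbounded, and one has to know that $\xi_n$ is non-zero, has a rapidly
decaying spectral measure, and depends continuously on $(w,q)$. All three facts
are read off from one equation,
\[
\xi_n=w(H_q)\delta_n+A_n\xi_n ,
\]
where $A_n$ is an explicit skew-adjoint Hilbert-Schmidt operator. We obtain it by
combining the commutator formula of M. S. Birman-M. Z. Solomyak \cite{bs} with the
device of N. Kerzman-E. M. Stein \cite{ks} for passing from an oblique projection
to an orthogonal one.

Theorem \ref{t2} needs only Sections 2, 4.1 and 5.1. Sections 3 and 5.2 show that
(\ref{ab}) makes sense and equals a shift of $w\cdot q$ for a suitable $w$. From
\cite{kxz}, \cite{z} we borrow the form of the compensators and of the inverse
symbol, and the computation of $\tau_{g\mm}(q_\zeta)$ as a rank one determinant,
which goes back to \cite{sw}. These are proved again below, and no result of
\cite{kxz}, \cite{z}, \cite{zh} is assumed.

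\section{Orthogonalization}

In this section $q\in Q_N$ is fixed, $H=H_q$, and $\ell^2=\ell^2(\mathbb{Z})$ is
real. Let $\cD$ be the space of finitely supported sequences. By the elementary
Lemma \ref{a1} in the Appendix, $H$ is essentially self-adjoint on $\cD$ and
\[
\cD\subset\cS\equiv\bigcap_{c>0}\operatorname{Dom}e^{c|H|^N}.
\]
Any admissible $f$ satisfies $f(H)\cS\subset\cS$. We denote by $\mu_n$ the
spectral measure of $H$ at $\delta_n$.

\subsection{A commutator formula}

Let $P_n$ be the orthogonal projection onto the space $L_n$ of sequences supported
in $\{k<n\}$. Identify the Hilbert-Schmidt operators with $\ell^2\otimes\ell^2$ by
$u\otimes v=(\cdot,v)u$. On $\cD$ one has
\[
[H,P_n]=X_n\equiv a_n(\delta_n\otimes\delta_{n-1}-\delta_{n-1}\otimes\delta_n).
\]
For a Borel function $F(x,y)$ of admissible growth set
$X_n[F]=F(H\otimes I,I\otimes H)X_n$. The joint spectral measure of
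$\delta_j\otimes\delta_k$ is $\mu_j\times\mu_k$, hence
\begin{equation}
\|X_n[F]\|_{HS}\leq2a_n\|F\|_{L^2(\mu\times\mu)}<\infty,\qquad\mu=\mu_{n-1}+\mu_n .
\label{hs}
\end{equation}
We have $X_n[F]^*=-X_n[F(y,x)]$ and, for $f$ of admissible growth,
\begin{equation}
f(H)X_n[F]=X_n[f(x)F]\ \text{ on }\ell^2,\qquad
X_n[F]f(H)=X_n[Ff(y)]\ \text{ on }\cS . \label{mult}
\end{equation}
This is clear for bounded $f$, and follows in general from (\ref{hs}) by
truncating $f$. In particular, \emph{$X_n[F]$ maps $\ell^2$ into $\cS$}.

\begin{lemma}\label{l1}
$P_n\cS\subset\cS$ holds. If $f$ and $f'$ are admissible, then
\[
[f(H),P_n]=X_n[\Delta f]\ \text{ on }\cS,\qquad\Delta f(x,y)=\frac{f(x)-f(y)}{x-y}.
\]
\end{lemma}

\begin{proof}
Consider the identity
\begin{equation}
(P_nu,f(H)v)-(P_nf(H)u,v)=(X_n[\Delta f]u,v). \label{weak}
\end{equation}
For $f(x)=x$ it holds on $\cD$, hence for $u,v\in\operatorname{Dom}H$. Let $u$, $v$
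lie in the spectral subspace of a compact interval. A telescoping sum gives
(\ref{weak}) for polynomials. Both sides depend only on the restriction of $f$ to
the interval, and continuously in the $C^1$-norm, so (\ref{weak}) holds for the
given $f$. By spectral truncation it extends to all $u\in\cS$. The vectors $v$ form
a core of the self-adjoint operator $f(H)$. Therefore
$P_nu\in\operatorname{Dom}f(H)$ and the formula holds. Taking $f(x)=\cosh(cx^N)$
yields $P_nu\in\cS$.
\end{proof}

\subsection{The orthonormal basis}

Fix $w\in\cW$. The operator $W=w(H)$ is a bijection of $\cS$. Moreover,
\emph{$W\cD$ is dense in $\ell^2$}. Indeed, let $u\perp W\cD$ and let $\mu_{n,u}$ be
the spectral measure of the pair $\delta_n$, $u$. The signed measure $w\mu_{n,u}$
integrates $e^{|x|}$, and its moments $(WH^k\delta_n,u)$ vanish. Its Fourier
transform is analytic in a strip, hence zero. Thus $\mu_{n,u}=0$ and $u_n=0$.

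Define a skew-adjoint Hilbert-Schmidt operator by
\[
A_n=X_n[K_w],\qquad K_w(x,y)=\frac1{x-y}\Big(\frac{w(x)}{w(y)}-\frac{w(y)}{w(x)}\Big).
\]
Skew-adjointness implies that $I-A_n$ is invertible, with $\|(I-A_n)^{-1}\|\leq1$.

\begin{lemma}\label{l2}
For $u\in\cS$ it holds that
\begin{equation}
u\in V_n\iff W^{-1}u\in L_n,\qquad u\perp V_n\iff Wu\perp L_n . \label{flag}
\end{equation}
The vector $\xi_n$ satisfies
\begin{equation}
\xi_n=W\delta_n+A_n\xi_n . \label{key}
\end{equation}
Consequently $\xi_n\neq0$ and $\xi_n\in\cS$.
\end{lemma}

\begin{proof}
By Lemma \ref{l1}, the idempotent $WP_nW^{-1}$ on $\cS$ is the restriction of the
bounded operator
\[
\Pi=P_n+X_n[\Delta w(x,y)/w(y)],
\]
and $\Pi-\Pi^*=A_n$. Since $W\cD$ is dense, the range of $\Pi$ is the closure of
$\Pi W\cD=WP_n\cD$, which is $V_n$. This gives the first equivalence in
(\ref{flag}), and the second is immediate from the definition of $V_n$.

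Let $E$ be the orthogonal projection onto $V_n$. From $\Pi E=E$ and $E\Pi=\Pi$ we
get $(I-\Pi)(I-E)=I-\Pi$ and $\Pi^*(I-E)=0$. Adding them yields
\[
(I-A_n)(I-E)=I-\Pi .
\]
Apply this to $W\delta_n$ and use $\Pi W\delta_n=0$ to obtain (\ref{key}). The last
assertion follows because $W\delta_n$ is a non-zero element of $\cS$ and
$A_n\ell^2\subset\cS$.
\end{proof}

Set
\[
r_n=(We_n)_n=\|\xi_n\|>0,\qquad s_n=a_{n+1}(We_n)_{n+1}/r_n .
\]

\begin{lemma}\label{l3}
The map $U:\delta_n\mapsto e_n$ is unitary and $U^*HU=H_{w\cdot q}$, where
$w\cdot q=\{a_n',b_n'\}\in Q_N$ is given by
\begin{equation}
a_n'=a_nr_n/r_{n-1},\qquad b_n'=b_n+s_n-s_{n-1}. \label{new}
\end{equation}
\end{lemma}

\begin{proof}
The vector $e_n$ spans $V_{n+1}\ominus V_n$. The union of the $V_n$ contains the
dense set $W\cD$. Their intersection is orthogonal to the dense set $W^{-1}\cD$,
since $W^{-1}\delta_k\perp V_n$ for $k\geq n$. Hence $U$ is unitary.

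By (\ref{flag}), $W^{-1}e_n$ is supported in $\{k\leq n\}$ and $We_n$ in
$\{k\geq n\}$. As $H$ commutes with $W$ and enlarges supports by at most one site,
(\ref{flag}) shows $He_n\in V_{n+2}\ominus V_{n-1}$. By the symmetry of $H$,
\[
He_n=a_{n+1}'e_{n+1}+b_n'e_n+a_n'e_{n-1}
\]
with some real $a_n'$, $b_n'$. Applying $W$ and comparing the entries $n-1$ and $n$
gives (\ref{new}), so $a_n'>0$. The numbers
$(H_{w\cdot q}^k\delta_0,\delta_0)=(H^ke_0,e_0)$ are the moments of the spectral
measure of $e_0\in\cS$. Lemma \ref{a1} then shows $w\cdot q\in Q_N$. The
self-adjoint operators $U^*HU$ and $H_{w\cdot q}$ agree on the core $\cD$ of the
latter, hence they are equal.
\end{proof}

\section{Identification with the flow defined by tau-functions}

In this section we compute (\ref{ab}) and find that it is (\ref{new}) up to a shift.

\subsection{The weight associated with $g$}

Let $g\in\GR\cap\Gamma_N(D_+)$, and let $\nu$ be its winding number on the unit
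circle. The domain $D_+$ retracts onto this circle, so $\log(z^{-\nu}g/g(1))$ is
single-valued on it. We take the branch vanishing at $1$, which is
$O(|z|^N+|z|^{-N})$. Splitting its Laurent series on the circle, whose
coefficients are real, gives
\[
g=\mathrm{const}\cdot z^\nu\exp(h_1+\widetilde h_2)
\]
with $h_1$, $h_2$ analytic on $|z|\leq1$ and zero at $0$. This identity continues
$h_1$, $h_2$ to $D_+$, with $|h_i(z)|\leq c_1(1+|z|^N)$. Here $c_1$ depends only on
$D_+$ and an upper bound for $\delta_{D_+}(g)$. Put $h=h_1-h_2$. An analytic
function invariant under $z\to z^{-1}$ is an analytic function of $\phi$, so we can
define $w_g$ on the strip $|\im\lambda|<\vartheta$ by
\[
w_g(\phi)=\exp\big((h+\widetilde h)/2\big).
\]
Up to a constant factor, which does not affect $T_g$, we then have
\begin{equation}
g=z^\nu e^{h}\,e^{h_2+\widetilde h_2}
=z^\nu e^{-\widetilde h}\,w_g(\phi)^2e^{h_2+\widetilde h_2}. \label{fac}
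\end{equation}

\begin{lemma}\label{l4}
$g\mapsto(\nu,w_g)$ is a continuous homomorphism from $\GR$ to
$\mathbb{Z}\times\cW$. It sends $e^{-2t\widehat p}$ to
$(0,\mathrm{const}\cdot e^{-tp})$.
\end{lemma}

\begin{proof}
The function $\log w_g$ is real on $\mathbb{R}$ and $O(1+|\lambda|^N)$ on the strip,
so $w_g\in\cW$ by Cauchy's estimate. The map is clearly a homomorphism, and the
last assertion follows from $\widehat p(z)+\widehat p(z^{-1})=p(\phi(z))+\widehat p(0)$.

Let $g_j\to g$, normalized by $g_j(1)=g(1)=1$. The bound on the scales makes
$g_j^{\pm1}$ locally bounded and equicontinuous on $\overline D_+\setminus\{0\}$. If
$g_*$ is the limit of a subsequence, (\ref{dc}) and Fatou's lemma show that $g_*/g$
is constant on $C$, hence $g_*=g$. Thus $g_j\to g$ locally uniformly. It follows
that $\nu_j=\nu$ for large $j$ and that $\log w_{g_j}\to\log w_g$ locally uniformly
on the strip. Since $c_1$ is independent of $j$, we have $w_{g_j}\to w_g$ in $\cW$.
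\end{proof}

\subsection{Hardy spaces and Weyl solutions}

We use the following standard properties of Hardy spaces (see \cite{du}, and
\cite{da} for the boundedness of $\mathfrak{p}_\pm$). The spaces $H(D_\pm)$ are
invariant under $R$ and under multiplication by bounded analytic functions on
$D_\pm$, and interior zeros can be divided out. Let $\cK$ be the Hardy space $H^2$
of the two half planes $|\im\lambda|>\vartheta$. By conformal invariance,
$v\in H(D_-)$ if and only if $v|_{C_1}$ and $zv|_{C_2}$, as functions of
$\lambda=\phi(z)$, belong to $\cK$.

Set $\cH=\bigcup_{c>0}H_{N,c}$. If $v\in\cH\cap L^2(C)$, then
$ve^{-\varepsilon\phi^{2N}}$ lies in $H(D_+)$ and tends to $v$ in $L^2(C)$ as
$\varepsilon\downarrow0$. Hence
\begin{equation}
\cH\cap H(D_-)=\{0\}. \label{zero}
\end{equation}
Thus $T(g\mm)u$ is the only element of $\cH$ congruent to $g\mm u$ modulo $H(D_-)$,
and it does not depend on $\ff$.

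From now on $\ell^2$ is complexified. Let $G_{jk}(\lambda)=\int(x-\lambda)^{-1}\mu_{jk}(dx)$
be the kernel of $(H-\lambda)^{-1}$, and $G=G_{00}$. Let $\psi^\pm(\lambda)$ be the
solutions of $H\psi=\lambda\psi$ which are square summable at $\pm\infty$, with
$\psi_0^\pm=1$. Recall from \cite[Chapters 1, 2]{t} that
\begin{equation}
\begin{gathered}
a_1\psi_1^+=-a_1^2m_+,\qquad a_1\psi_1^-=\lambda-b_0+a_0^2m_-,\\
1/G=a_1(\psi_1^+-\psi_1^-),\qquad G_{jk}=G\psi_j^-\psi_k^+\quad(j\leq k).
\end{gathered}\label{weyl}
\end{equation}
For all $j$, $k$ the difference $G\psi_j^-\psi_k^+-G_{jk}$ is a polynomial in
$\lambda$. Indeed, for $j\geq k$ it equals $G(\psi_j^-\psi_k^+-\psi_k^-\psi_j^+)$,
which solves the recurrence in $j$ with the values $0$, $-1/a_{k+1}$ at $j=k$, $k+1$.

For $v\in\cS$ the expansion $(H-\lambda)^{-1}v\sim-\sum_{i\geq0}\lambda^{-i-1}H^iv$
holds to all orders as $\lambda\to\infty$ in $|\im\lambda|\geq\vartheta$. Inserting
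it in $\psi_k^+/\psi_{k-1}^+=G_{k-1,k}/G_{k-1,k-1}$ and
$\psi_{k-1}^-/\psi_k^-=G_{k-1,k}/G_{kk}$, we obtain in this region
\begin{equation}
\psi_k^+=\alpha_k\lambda^{-k}\big(1+\beta_k\lambda^{-1}+O(\lambda^{-2})\big),\qquad
\psi_k^-=\alpha_k^{-1}\lambda^k\big(1+O(\lambda^{-1})\big), \label{asy}
\end{equation}
where $\alpha_0=1$, $\alpha_k/\alpha_{k-1}=a_k$ and $\beta_0=0$,
$\beta_k-\beta_{k-1}=b_k$.

Any $u\in\cH$ is uniquely written as $u=B_0(\phi)+(a_1z)^{-1}B_1(\phi)$, where
$B_1(\phi)=a_1(u-\widetilde u)/(z^{-1}-z)$. Both $B_j(\phi)$ lie in $\cH$, so the
$B_j$ are admissible on $\mathbb{R}$ by Cauchy's formula. Define
\[
\Phi u=B_0(H)\delta_0+B_1(H)\delta_1\in\cS,\qquad
F_u^\pm=B_0\psi_0^\pm+B_1\psi_1^\pm\quad(|\im\lambda|=\vartheta).
\]
The action of $\mm$ commutes with multiplication by functions of $\phi$, and
$\mm1=1$, $\mm z^{-1}=\phi-m$. Therefore (\ref{weyl}) gives
\begin{equation}
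\mm u=F_u^+(\phi)\ \text{ on }C_1,\qquad\mm u=F_u^-(\phi)\ \text{ on }C_2 . \label{mu}
\end{equation}
The next lemma turns analyticity of $F_u^\pm$ into a condition on the support of
$\Phi u$.

\begin{lemma}\label{l5}
Let $u\in\cH$, $v=\Phi u$, $n\in\mathbb{Z}$, and choose one of the signs. If
$\lambda^{\pm n-1}F_u^\pm\in\cK$, then $v_k=0$ for $\pm(k-n)<0$, and
\begin{equation}
F_u^\pm=\psi_n^\pm\frac{((H-\lambda)^{-1}v)_n}{G_{nn}}
=\psi_n^\pm\Big(v_n+\frac{(Hv)_n-b_nv_n}{\lambda}+O(\lambda^{-2})\Big). \label{F}
\end{equation}
\end{lemma}

\begin{proof}
We treat the upper sign, the other being symmetric. For $k\leq n$ set
\[
Z=G\psi_k^-F_u^+-((H-\lambda)^{-1}v)_k .
\]
Since $G\psi_k^-=O(\lambda^{n-1})$ and the last term is $O(\lambda^{-1})$, we have
$Z\in\cK$, hence $Z(\phi)\in H(D_-)$. On the other hand, for $|\im\lambda|=\vartheta$,
\[
Z=\sum_{j=0,1}\Big(B_j(\lambda)\,(G\psi_k^-\psi_j^+-G_{kj})
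+\int\frac{B_j(\lambda)-B_j(x)}{x-\lambda}\mu_{kj}(dx)\Big).
\]
The first term is $B_j$ times a polynomial. After the substitution $\lambda=\phi$
the integrand lies in a fixed $H_{N,c}$, with norm $O(1+|B_j(x)|)$, because
$|x-\phi|\geq\vartheta$ on $C$. Thus $Z(\phi)\in\cH$, and $Z=0$ by (\ref{zero}).

So $(H-\lambda)^{-1}v$ is a multiple of $\psi^-$ on $\{k\leq n\}$. Applying
$H-\lambda$ gives $v_k=0$ for $k<n$, and the case $k=n$ of $Z=0$ is (\ref{F}).
\end{proof}

\subsection{Computation of the tau-functions}

The definition (\ref{T}) yields, for $g,g_1\in\Gamma_N(D_+)$,
\begin{equation}
(T_{g_1g}u-T_gu)(z)=\frac1{2\pi i\,g(z)}\int_C\frac{g_1(\eta)/g_1(z)-1}{\eta-z}
\,(g(\mm-\ff)u)(\eta)\,d\eta . \label{ker}
\end{equation}
By Lemma \ref{a2} in the Appendix, $T_1$ is invertible and $T_g-T_1$ is of trace
class. Hence $T_g$ is invertible as soon as it is injective, and then
$\tau_{g\mm}$ is defined.

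\begin{proposition}\label{p1}
Let $g\in\GR$ and $w_g\cdot q=\{a_n',b_n'\}$. Then $T_g$ is invertible,
$\tau_{g\mm}(z^n)>0$ for every $n$, and
\[
a_n(g\mm)=a'_{n+\nu},\qquad b_n(g\mm)=b'_{n+\nu}.
\]
\end{proposition}

\begin{proof}
We use the notation of Section 2 with $w=w_g$, and normalize $g$ by (\ref{fac}).
Suppose that $u\in H_{N,c}$ and $T(g\mm)u$ is a constant $\gamma$. Then
$\Psi\equiv g\mm u\in\gamma+H(D_-)$. Put $u_-=e^{h_2+\widetilde h_2}u$ and
$u_+=w(\phi)^2u_-$, both in $\cH$. By (\ref{fac}) and (\ref{mu}),
\[
\Psi=z^\nu e^{-\widetilde h}F_{u_+}^+(\phi)\ \text{ on }C_1,\qquad
\Psi=z^\nu e^{h}F_{u_-}^-(\phi)\ \text{ on }C_2 .
\]
The functions $e^{\pm\widetilde h}$, $(z/\phi)^{\pm1}$ are bounded and analytic on
$D_-\cap\{|z|>1\}$, and so are $e^{\pm h}$, $(z\phi)^{\pm1}$ on $D_-\cap\{|z|<1\}$.
Therefore $\lambda^{\pm\nu-1}F_{u_\pm}^\pm\in\cK$.

Let $v=\Phi u_-$, so that $\Phi u_+=W^2v$. By Lemma \ref{l5}, $v$ is supported in
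$\{k\leq\nu\}$ and $W^2v$ in $\{k\geq\nu\}$. In view of (\ref{flag}) this says that
\[
Wv=\gamma'e_\nu\quad\text{for some }\gamma'\in\mathbb{C}.
\]
Hence $(W^2v)_\nu=\gamma'r_\nu$ and $a_{\nu+1}(W^2v)_{\nu+1}=\gamma'r_\nu s_\nu$. Also
$v_\nu=\gamma'/r_\nu$, since $1=(W^{-1}e_\nu,We_\nu)=(W^{-1}e_\nu)_\nu r_\nu$. Now
(\ref{asy}) and (\ref{F}) give, in $D_-$,
\begin{equation}
\Psi(z)=\begin{cases}
\gamma'\alpha_\nu r_\nu\big(1+(\beta_\nu+s_\nu-h'(0))z^{-1}+O(z^{-2})\big)&(z\to\infty)\\
\gamma'(\alpha_\nu r_\nu)^{-1}+O(z)&(z\to0).
\end{cases}\label{Psi}
\end{equation}
Letting $z\to i\infty$ shows $\gamma=\gamma'\alpha_\nu r_\nu$.

If $\gamma=0$, then $v=0$, and $\mm u=0$ by (\ref{F}). So $T_1u=0$ and $u=0$. This
proves that $T_g$ is invertible.

Next take $\gamma=1$, that is, $u=T_g^{-1}g^{-1}$. For $g_1=\mathrm{const}/(z-\zeta)$
with $\zeta\in D_-\cup\{0\}$, the fraction under the integral in (\ref{ker}) equals
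$1/(\zeta-\eta)$. Thus the range of $T_{g_1g}-T_g$ consists of multiples of
$g^{-1}$, and
\[
\tau_{g\mm}(g_1)=1+\frac1{2\pi i}\int_C\frac{(g(\mm-\ff)u)(\eta)}{\zeta-\eta}d\eta
=\Psi(\zeta).
\]
For $\zeta=0$ the last equality follows by dominated convergence along the imaginary
axis. By (\ref{Psi}),
\[
\tau_{g\mm}(z^{-1})=(\alpha_\nu r_\nu)^{-2},\qquad
\tau_{g\mm}(q_{1/\varepsilon})=1+(\beta_\nu+s_\nu-h'(0))\varepsilon+O(\varepsilon^2).
\]
Replacing $g$ by $z^ng$ changes $\nu$ to $k=n+\nu$ and leaves $h$ and $w$ unchanged.
The multiplicativity of determinants gives
$\tau_{g\mm}(z^ng_1)=\tau_{g\mm}(z^n)\tau_{z^ng\mm}(g_1)$. Hence
\[
\frac{\tau_{g\mm}(z^n)}{\tau_{g\mm}(z^{n-1})}=(\alpha_kr_k)^2,\qquad
\partial_\varepsilon\log\tau_{g\mm}(z^nq_{1/\varepsilon})\big|_{\varepsilon=0}
=\beta_k+s_k-h'(0).
\]
Since $\tau_{g\mm}(1)=1$, all $\tau_{g\mm}(z^n)$ are positive, and (\ref{ab}) becomes
(\ref{new}) at the site $k$.
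\end{proof}

In particular, (\ref{ab}) depends neither on $c$ nor on $D_+$.

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{t2}}

Part (i) is contained in Lemmas \ref{l2} and \ref{l3}.

\medskip\noindent\textbf{Group law.} Clearly $1\cdot q=q$. Let $U_1$, $U_2$, $U$ be the
unitary operators of Lemma \ref{l3} for $(w_1,q)$, $(w_2,w_1\cdot q)$, $(w_1w_2,q)$.
They intertwine the corresponding Jacobi operators, hence also their functions and
their spaces $\cS$. For $u\in\cS$, (\ref{flag}) gives
\[
u\in U_1U_2L_n\iff w_2(H)^{-1}u\in U_1L_n\iff(w_1w_2)(H)^{-1}u\in L_n\iff u\in UL_n .
\]
Both $U_1U_2L_n$ and $UL_n$ are closed spans of vectors in $\cS$, so they coincide
for every $n$. Therefore $U_1U_2\delta_n=\pm U\delta_n$. The Jacobi matrices of $H$
in these two bases both have positive off-diagonal coefficients, hence
$w_2\cdot(w_1\cdot q)=(w_1w_2)\cdot q$.

\medskip\noindent\textbf{Continuity.} Let $q_j\to q$ and $w_j\to w$, and mark the
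corresponding objects by $j$. We first show that, for admissible $f_j\to f$ and
$F_j\to F$,
\begin{equation}
f_j(H_j)\delta_n\to f(H)\delta_n,\qquad\|X_n^j[F_j]-X_n[F]\|_{HS}\to0 . \label{conv}
\end{equation}
Since $H_j\to H$ on the common core $\cD$, one has $f(H_j)\to f(H)$ strongly for
$f\in C_c(\mathbb{R})$ \cite[Theorems VIII.20, VIII.25]{rs}. This gives the second
limit when all $F_j$ equal a fixed finite sum $F^0$ of products of such functions.
In general there is a $c$ such that, for any $\varepsilon>0$, the Stone-Weierstrass
theorem provides an $F^0$ with $|F_j-F^0|\leq\varepsilon e^{c(|x|^N+|y|^N)}$ for all
large $j$. By (\ref{hs}) and Lemma \ref{a1} (ii), the resulting error is
$O(\varepsilon)$ uniformly in $j$. The first limit is proved in the same way.

Now $\xi_n^j=(I-A_n^j)^{-1}w_j(H_j)\delta_n\to\xi_n$ by (\ref{conv}). For admissible
$f$, (\ref{key}) and (\ref{mult}) give
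\begin{equation}
f(H)\xi_n=(fw)(H)\delta_n+X_n[f(x)K_w]\xi_n , \label{fxi}
\end{equation}
so $f(H_j)\xi_n^j\to f(H)\xi_n$ as well. Hence, for all $n$ and $k$,
\begin{equation}
(f(H_{w_j\cdot q_j})\delta_n,\delta_k)=(f(H_j)e_n^j,e_k^j)
\to(f(H_{w\cdot q})\delta_n,\delta_k). \label{ent}
\end{equation}
The choices $f(x)=x$ and $f(x)=\cosh(cx^N)$ show $w_j\cdot q_j\to w\cdot q$.

\medskip\noindent\textbf{Lax equation.} Let $w=e^{-tp}$. The $t$-derivatives of $w$
and $K_w$ are admissible, locally uniformly in $t$. By (\ref{hs}), (\ref{key}) and
(\ref{fxi}), $e_n(t)$ and $He_n(t)$ are therefore $C^1$ curves in $\ell^2$. For
$n<k$, (\ref{flag}) implies
\[
\big(e_k(t+s),\,e^{-sp(H)}e_n(t)\big)=0\quad\text{for all }s .
\]
Differentiating at $s=0$ gives $(\dot e_k,e_n)=(p(H)e_n,e_k)=p(H_{q_t})_{nk}$. The
matrix $Y_{nk}=(\dot e_k,e_n)$ is skew-symmetric by orthonormality, so
$Y=p(H_{q_t})_a$. Finally,
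\[
\partial_t(H_{q_t})_{nk}=(\dot e_k,He_n)+(He_k,\dot e_n)=(H_{q_t}Y-YH_{q_t})_{nk},
\]
which is (\ref{lax}). This completes the proof of Theorem \ref{t2}.

\subsection{Proof of Theorem \ref{t1}}

Let $S$ be the shift $\{a_n,b_n\}\mapsto\{a_{n+1},b_{n+1}\}$. It is a bijection of
$Q_N$ by Lemma \ref{a1} (i), and it commutes with the action of $\cW$ by
construction. Proposition \ref{p1} says that $\Toda(g)q$ is well-defined and
\[
\Toda(g)q=S^\nu(w_g\cdot q)\in Q_N .
\]
The flow property follows from Lemma \ref{l4} and Theorem \ref{t2} (ii), and the
continuity from Lemma \ref{l4} and (\ref{ent}). Positive constants in $\cW$ act
trivially, so $\Toda(e^{-2t\widehat p})q=e^{-tp}\cdot q$, which solves (\ref{lax}) by
Theorem \ref{t2} (iii). This completes the proof.

\section{Appendix}

\subsection{Exponential integrability on the whole axis}

The space $Q_N$ is defined through the half axes, while its metric refers to the
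whole axis. The following lemma connects the two.

\begin{lemma}\label{a1}
(i) $q\in Q_N$ if and only if $(H_q^k\delta_0,\delta_0)$, $k\geq0$, are the moments of
a measure integrating $e^{c|x|^N}$ for any $c>0$. In this case $H_q$ and $H_\pm$ are
essentially self-adjoint on finitely supported sequences, and $\cD\subset\cS$.

(ii) If $q_j\to q$ in $Q_N$, then $\sup_j\int e^{c|x|^N}\mu_n^j(dx)<\infty$ for any
$n$ and $c$.
\end{lemma}

\begin{proof}
For a symmetric tridiagonal matrix $J$, call $u\in\cD$ \emph{$J$-regular} if the
sequence $t^k(k!)^{-1/N}\|J^ku\|$ is bounded for every $t>0$. It is then summable,
as one sees by doubling $t$. The regular vectors form a $J$-invariant linear space.
A measure with the moments $(J^ku,u)$ integrates all $e^{c|x|^N}$ exactly when $u$ is
regular, because
\[
\tfrac12e^{y/2}\leq\sup_{k\geq0}y^k/k!\leq e^y\qquad\text{for }y=(t|x|)^N .
\]

Let $J'=J+V$, where $V$ has finitely many non-zero entries. \emph{If $u$ and the
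range of $V$ are $J$-regular, then $u$ is $J'$-regular.} Indeed, put
$y_k=t^k(k!)^{-1/N}\|(J')^ku\|$. From
\[
(J')^k=J^k+\sum_{i+l=k-1}J^iV(J')^l,\qquad i!\,l!\leq k!/k,
\]
we get $y_k\leq c_1+c_2k^{-1/N}\max_{l<k}y_l$ with
$c_2=\sum_it^{i+1}(i!)^{-1/N}\|J^iV\|<\infty$. So $y_k$ is bounded in terms of $c_1$,
$c_2$.

Apply this to $H=H_q$ and $H^0=H_-\oplus b_0\oplus H_+$. The range of their
difference is spanned by $\delta_0$ and $v=(H-b_0)\delta_0=a_0\delta_{-1}+a_1\delta_1$.
If $\delta_0$ is $H$-regular, so is $v$. Then $v$ is $H^0$-regular, and so are its
two components $\delta_{\pm1}$, which means $q\in Q_N$. Conversely, let $q\in Q_N$.
Each $\delta_n$ with $n\neq0$ is a polynomial in $H^0$ applied to $\delta_{\pm1}$. So
all of $\cD$ is $H^0$-regular, hence $H$-regular. Regular vectors are analytic, and
a symmetric operator with a dense set of analytic vectors is essentially
self-adjoint (Nelson's theorem \cite[Theorem X.39]{rs}). This proves (i).

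If $q_j\to q$, then $\delta_0$ is $H_{q_j}$-regular with bounds independent of $j$,
and each of $a_k^{\pm1}$, $b_k$ stays bounded. Every estimate in the passage from
$\delta_0$ to $\delta_{\pm1}$ and then to $\delta_n$ is therefore uniform in $j$,
which is (ii).
\end{proof}

\subsection{Toeplitz operators}

Here we verify the facts needed for the determinants to be defined.

\begin{lemma}\label{a2}
Let $q\in Q_N$. Then $\mm$ has compensators for every $c'$, and $T_1$ is invertible
on $H_{N,c}$. For $g\in\Gamma_N(D_+)$ and $c>\delta_{D_+}(g)$, the operator
$T_g-T_1$ is of trace class.
\end{lemma}

\begin{proof}
Let $\Omega=\{|\im\phi|>\vartheta/3\}$. Let $\mathcal{A}$ be the set of bounded
analytic functions $a$ on $\Omega$ such that, for each $c'$, $\rho_{c'}(a-f)$ is
bounded on $\Omega\cap D_+$ for some bounded analytic $f$ on $D_+$. It is an algebra,
invariant under $a\mapsto\widetilde a$.

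If a signed measure $\mu$ on $\mathbb{R}$ integrates all $e^{c|x|^N}$, then
$\int(x-\phi)^{-1}\mu(dx)\in\mathcal{A}$, as is seen by taking
\[
f(z)=\int\frac{1-(\cosh x^N)^{c'}/\rho_{c'}(z)}{x-\phi(z)}\,\mu(dx).
\]
The integrand is $O((\cosh x^N)^{c'})$ for $|x-\phi|\geq\vartheta$, hence everywhere
by the maximum principle. In the same way $(\eta-z)^{-1}$ with $|\eta|=1$ is
compensated by $(1-\rho_{c'}(\eta)/\rho_{c'}(z))/(\eta-z)$, uniformly in $\eta$. So
$\mathcal{A}$ contains the Cauchy transforms of finite measures on the unit circle.
In particular it contains $(z\pm1)^{-1}$, the indicator of $\{|z|<1\}$, and the
function $\kappa$ equal to $z$ for $|z|<1$ and to $z^{-1}$ for $|z|>1$. Hence
$m-z\in\mathcal{A}$, and $\mathcal{A}$ contains
\[
m_1=1+\frac{z(m-z)}{z^2-1},\qquad m_2=-\frac{z^2(m-z)}{z^2-1}.
\]
Thus $\mm$ has compensators, and the operators $T_g$ are bounded on $H_{N,c}$.

A direct computation and (\ref{weyl}) give
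\[
M\equiv m_1\widetilde m_1-m_2\widetilde m_2=\frac{m-\widetilde m}{z-z^{-1}},\qquad
\frac1M=(2\kappa-\phi)G(\phi).
\]
Since $\lambda G(\lambda)=-1+\int(x-\lambda)^{-1}x\,\mu_0(dx)$, we have
$1/M\in\mathcal{A}$. The pair $\boldsymbol{n}=(\widetilde m_1/M,-m_2/M)$ therefore has
compensators, and (\ref{T}) defines a bounded operator $T(\boldsymbol{n})$. The
actions of $\mm$ and $\boldsymbol{n}$ are inverse to each other and preserve
$H(D_-)$. By (\ref{zero}), $T(\boldsymbol{n})$ is the inverse of $T_1$.

Finally, by (\ref{ker}),
\[
(T_g-T_1)u=\frac1{2\pi i}\int_Ck_\eta\cdot((\mm-\ff)u)(\eta)\,d\eta,\qquad
k_\eta(z)=\frac{g(\eta)/g(z)-1}{\eta-z}.
\]
Take $c'>2c$. For the dense set of $u$ with $u/\rho_c$ rational, Cauchy's theorem
allows us to replace $C$ by $C'=\{|\im\phi|=\vartheta/2\}$. On $C'$ one has
$\operatorname{dist}(\eta,C)\geq\mathrm{const}\cdot\min(1,|\eta|^2)$. So the norm of
$k_\eta$ in $H_{N,c}$ is at most $\mathrm{const}\cdot|\rho_c(\eta)|$ times a power of
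$|\eta|+|\eta|^{-1}$. By Cauchy's formula the same bound holds for the functionals
$u\mapsto u(\eta)$ and $u\mapsto Ru(\eta)$. As $\mm-\ff=O(|\rho_{c'}|^{-1})$ on $C'$,
the operator $T_g-T_1$ is an integral of rank one operators with integrable norms,
hence of trace class.
\end{proof}

\end{document}
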